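\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\mean{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\Reals{\mathbb{R}}
\def\Re{\mathrm{Re}\,}
\def\cf#1{\mathbf{1}\{#1\}}
\def\rsup#1{\overline{#1}}
\def\rinf#1{\underline{#1}}
\def\ra{{1/\alpha}}
\def\intzi{\int_0^\infty}
\def\intii{\int_{-\infty}^\infty}

\begin{document}
\begin{center}
  \large
  \textbf{A short proof of the law of the first passage triple\\
    of a spectrally positive strictly stable process}
  \\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Chi found a double series for the joint density of the time, the
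  pre-passage value, and the jump at the first passage of a spectrally
  positive strictly stable process with index in $(1,2)$.  We give a
  short proof of the full theorem.  Time is held fixed, and the
  Laplace transform is taken in the level to be passed.  Time reversal
  and one bounded martingale show that this transform is a
  superposition of the functions $1/(\lambda^\alpha+s)$, which can be
  inverted under the integral sign.  The proof needs no Wiener--Hopf
  factorization, no potential theory, and no analytic continuation of
  the density.
\end{abstract}

\section{Introduction}
For a L\'evy process $X=(X_t)_{t\ge0}$ with $X_{0-}=X_0=0$ and L\'evy
measure $\Pi$, write
\[
  \Delta_t = X_t-X_{t-},\qquad
  \rsup X_t=\sup_{0\le s\le t}X_s,\qquad
  \rinf X_t=\inf_{0\le s\le t}X_s .
\]
For $c>0$ and $y>0$, the time of first passage above $c$ and the
hitting time of $-y$ are
\[
  T_c=\inf\{t>0: X_t>c\},\qquad \tau_{-y}=\inf\{t>0: X_t=-y\},
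\]
with $\inf\emptyset=\infty$.  The law of the triple $(T_c, X_{T_c-},
\Delta_{T_c})$ is governed by the density
\[
  h_c(x,t)=\frac{\prob\{X_t\in\dd x,\ \rsup X_t\le c\}}{\dd x},
  \qquad x<c,\ t>0 .
\]

Our subject is the spectrally positive strictly stable process with
index $\alpha\in(1,2)$, normalized by
\begin{equation}\label{e:normal}
  \mean(e^{-\lambda X_t})=\exp(t\lambda^\alpha),\qquad
  t>0,\ \lambda\ge0 .
\end{equation}
For this process, Doney and Kyprianou \cite{DK} gave the joint law of
$X_{T_c-}$ and $\Delta_{T_c}$, and Bernyk, Dalang and Peskir
\cite{BDP} gave the law of $T_c$.  The law of the whole triple is the
main theorem of Chi \cite{Chi}.  Scaling reduces it to $c=1$.

\begin{theorem}[Chi]\label{t:main}
  Let $X$ satisfy \eqref{e:normal} with $\alpha\in(1,2)$.  For every
  $t>0$, the density $h_1(\cdot,t)$ exists and has the continuous
  version
  \begin{equation}\label{e:series}
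    h_1(x,t)=\frac1\pi\sum_{k,n=1}^\infty(-1)^{k+n}
    \frac{\Gamma(k/\alpha+n)}{\Gamma(\alpha n)\,k!}
    \sin(\pi k/\alpha)\,(1-x)^k\,t^{-k/\alpha-n},\qquad x<1,
  \end{equation}
  the series being absolutely convergent.  Moreover, $T_1<\infty$
  a.s., and the law of $(T_1,X_{T_1-},\Delta_{T_1})$ has density
  \begin{equation}\label{e:triple}
    \varrho_1(t,x,z)=\frac{z^{-\alpha-1}}{\Gamma(-\alpha)}\,
    \cf{x<1<x+z}\,h_1(x,t),\qquad t>0,\ x\in\Reals,\ z>0 .
  \end{equation}
\end{theorem}

The purpose of this note is to give a simpler proof.  The two other
forms of $h_c$ found in \cite{Chi} come out along the way.  Let
$f_{-y}$ be the density of $\tau_{-y}$, and let
$E_{\alpha,\alpha}(z)=\sum_{n\ge1}z^{n-1}/\Gamma(\alpha n)$, a
Mittag-Leffler function.

\begin{cor}\label{c:forms}
  For all $c,y,t>0$,
  \begin{align}\label{e:integral}
    h_c(c-y,t)
    &=\frac{c^{\alpha-1}}{\pi}\intzi
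      e^{-st-ys^\ra\cos(\pi/\alpha)}
      \sin\bigl(ys^\ra\sin(\pi/\alpha)\bigr)
      E_{\alpha,\alpha}(-sc^\alpha)\,\dd s
    \\\label{e:derivatives}
    &=\sum_{n=1}^\infty\frac{c^{\alpha n-1}}{\Gamma(\alpha n)}\,
      f_{-y}^{(n-1)}(t).
  \end{align}
\end{cor}

The proof in \cite{Chi} uses the Laplace transform in \emph{time}.
That transform is computed from resolvent densities and from the
formula in \cite{Simon} for the hitting time of a positive point.  It
acquires an extra term when $x>0$, where \eqref{e:derivatives} can no
longer be integrated term by term.  The series is therefore verified
only for sufficiently negative $x$, by uniform bounds on all
derivatives of $f_{x-1}$.  A separate proof that $h_1$ is analytic in
$x$ then extends it to all $x<1$.

Another route goes through \eqref{e:integral}, which is an
eigenfunction expansion of the kind obtained earlier by Kuznetsov and
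Kwa\'snicki \cite{KK} for stable processes on a half-line, one-sided
ones included.  Their method starts from the Wiener--Hopf
factorization and inverts the transform in time by a delicate
deformation to a Hankel contour.  Kwa\'snicki \cite{Kw} treats a wider
class of processes by a transform in both space variables, again using
the factorization and contour deformations.

Here $t$ stays fixed.  We transform in the \emph{level} $c$, keeping
the distance $y=c-x$ to the level constant.  The proof amounts to the
two equalities
\begin{equation}\label{e:outline}
  \intzi e^{-\lambda c}\,h_c(c-y,t)\,\dd c
  =\intzi e^{-\lambda^\alpha u}f_{-y}(t+u)\,\dd u
  =\intzi\frac{e^{-st}\sigma_y(s)}{\lambda^\alpha+s}\,\dd s .
\end{equation}
The first follows from time reversal and optional stopping.  The
second follows from the classical formula $f_{-y}(t)=\intzi
e^{-st}\sigma_y(s)\,\dd s$ for a positive stable density, in which
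$\sigma_y$ is elementary.  As $1/(\lambda^\alpha+s)$ is the transform
of $c^{\alpha-1}E_{\alpha,\alpha}(-sc^\alpha)$, we get
\eqref{e:integral}, and multiplying out two power series gives
\eqref{e:series}.  The factor $e^{-st}$ makes the integrals converge
absolutely for every $y$, so the sign of $x$ plays no role.

\begin{remark}
  The ingredients have precedents.  Duality is used in \cite{MPP,CM}
  to express $h_c$ through downward hitting times, as a convolution in
  time.  For $\rsup X_t$ alone, the transform in the level at a fixed
  time appears in \cite{BDP}, where it is derived from the
  Wiener--Hopf factorization and inverted by means of a Volterra
  equation.  Proposition \ref{p:general}(a), the martingale in
  Proposition \ref{p:positive}, and Lemma \ref{l:ML} are classical,
  and the majorant in Lemma \ref{l:series} is essentially the one in
  \cite{Chi}.  All four are proved below.  What this note adds is the
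  route \eqref{e:outline}.
\end{remark}

Section \ref{s:general} derives the transform in the level and recalls
the formula for $f_{-y}$.  Section \ref{s:proof} inverts the transform
and proves the theorem and the corollary.

\section{General identities}\label{s:general}
For $c,t>0$ and a Borel function $\psi:[0,\infty)\to[0,\infty]$, put
\[
  Q_t\psi(c)=\mean[\psi(c-X_t);\ \rsup X_t\le c].
\]
Working with $Q_t\psi$ spares us from assuming that $h_c$ exists.
Also let $J_c=\{T_c<\infty,\ X_{T_c}>c\}$.

\subsection{First passage by an arbitrary L\'evy process}
We use two textbook facts.  The compensation formula (\cite{Bertoin},
p.~7) says that
\[
  \mean\sum_{t:\,\Delta_t\ne0}V_t(\Delta_t)
  =\intzi\dd t\int\Pi(\dd z)\,\mean V_t(z)
\]
for predictable $V\ge0$.  The duality lemma (\cite{Bertoin}, Lemma
II.2) says that for fixed $t$, the process $(X_t-X_{(t-s)-})_{0\le
  s\le t}$ has the same law as $(X_s)_{0\le s\le t}$.

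\begin{prop}\label{p:general}
  Let $X$ be any L\'evy process.

  \emph{(a)} For $c>0$ and Borel $F\ge0$,
  \begin{equation}\label{e:comp}
    \mean[F(T_c,X_{T_c-},\Delta_{T_c});\,J_c]
    =\intzi\dd t\int\Pi(\dd z)\,
    \mean[F(t,X_t,z);\ \rsup X_t\le c<X_t+z].
  \end{equation}

  \emph{(b)} For $t,\lambda>0$ and Borel $\psi\ge0$,
  \begin{equation}\label{e:dual}
    \intzi e^{-\lambda c}Q_t\psi(c)\,\dd c
    =\intzi\psi(y)\,
    \mean[e^{-\lambda(y+X_t)};\ \rinf X_t\ge-y]\,\dd y .
  \end{equation}
\end{prop}

\begin{proof}
  (a) The inequalities $\rsup X_{t-}\le c<X_{t-}+\Delta_t$ hold
  exactly when $J_c$ occurs and $t=T_c$.  Apply the compensation
  formula to $V_t(z)=F(t,X_{t-},z)\,\cf{\rsup X_{t-}\le c<X_{t-}+z}$.
  At each fixed $t$ we have $(X_{t-},\rsup X_{t-})=(X_t,\rsup X_t)$
  a.s., which gives \eqref{e:comp}.

  (b) By Tonelli's theorem and the substitution $c=y+X_t$, the left
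  side of \eqref{e:dual} is
  \[
    \mean\intzi\psi(y)\,e^{-\lambda(y+X_t)}\,
    \cf{X_t-\rsup X_t\ge-y}\,\dd y .
  \]
  By the duality lemma, $(X_t,X_t-\rsup X_t)$ has the same law as
  $(X_t,\rinf X_t)$.
\end{proof}

\subsection{Processes without negative jumps}
\begin{prop}\label{p:positive}
  Suppose that $X$ has no negative jumps, and that $\lambda,q>0$
  satisfy $\mean(e^{-\lambda X_1})=e^q$.  Then
  $\mean(e^{-q\tau_{-y}})=e^{-\lambda y}$ for $y>0$.  Moreover, for
  $t>0$ and Borel $\psi\ge0$,
  \begin{equation}\label{e:key}
    \intzi e^{-\lambda c}Q_t\psi(c)\,\dd c
    =\intzi\psi(y)\,\mean[e^{-q(\tau_{-y}-t)};\ \tau_{-y}>t]\,\dd y .
  \end{equation}
\end{prop}

\begin{proof}
  Write $\tau=\tau_{-y}$.  With no negative jumps, $y+X_t>0$ for
  $t<\tau$, and $y+X_\tau=0$ if $\tau<\infty$.  So the stopped
  exponential martingale
  \[
    M_t=\exp\{-\lambda(y+X_{t\wedge\tau})-q(t\wedge\tau)\}
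  \]
  lies in $[0,1]$ and tends to $e^{-q\tau}$ as $t\to\infty$, where
  $e^{-\infty}=0$.  Hence $M_t=\mean(e^{-q\tau}\mid\mathcal F_t)$,
  with $(\mathcal F_t)$ the usual filtration of $X$.  Taking $t=0$
  gives the first claim.  Multiplying by $e^{qt}\cf{\tau>t}$ and
  taking expectations gives
  \[
    \mean[e^{-\lambda(y+X_t)};\ \tau>t]
    =\mean[e^{-q(\tau-t)};\ \tau>t].
  \]
  On each path, the conditions $\tau_{-y}>t$ and $\rinf X_t\ge-y$ are
  equivalent except possibly at the single value $y=-\rinf X_t$.  Thus
  \eqref{e:dual} becomes \eqref{e:key}.
\end{proof}

\subsection{Facts on stable processes}
In the rest of the note, $X$ satisfies \eqref{e:normal} with
$\alpha\in(1,2)$.  Its L\'evy--Khintchine formula is
\begin{equation}\label{e:LK}
  \lambda^\alpha=\intzi(e^{-\lambda z}-1+\lambda z)\,\Pi(\dd z),
  \qquad
  \Pi(\dd z)=\frac{z^{-\alpha-1}}{\Gamma(-\alpha)}\,\cf{z>0}\,\dd z .
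\end{equation}
Proposition \ref{p:positive} applies with $q=\lambda^\alpha$, so
$\mean(e^{-q\tau_{-y}})=\exp(-yq^\ra)$.  Thus $\tau_{-y}$ is a.s.\
finite and has a positive stable law of index $\ra$.  By Pollard's
formula \cite{Pollard}, the law with this Laplace transform has
density
\begin{equation}\label{e:Pollard}
  f_{-y}(t)=\intzi e^{-st}\sigma_y(s)\,\dd s,\qquad t>0,
\end{equation}
where
\begin{equation}\label{e:sigma}
  \begin{split}
    \sigma_y(s)
    &=\frac1\pi\,e^{-ys^\ra\cos(\pi/\alpha)}
    \sin\bigl(ys^\ra\sin(\pi/\alpha)\bigr)\\
    &=\frac1\pi\sum_{k=1}^\infty(-1)^{k-1}\sin(\pi k/\alpha)\,
    \frac{y^ks^{k/\alpha}}{k!}.
  \end{split}
\end{equation}
Integrated term by term, \eqref{e:Pollard} is just the familiar series
for a positive stable density (\cite{Sato}, p.~88).  Since
$|\sigma_y(s)|\le\exp(ys^\ra)$ and $\ra<1$, Fubini's theorem gives,
for $t,q>0$,
\begin{equation}\label{e:residual}
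  \mean[e^{-q(\tau_{-y}-t)};\ \tau_{-y}>t]
  =\intzi e^{-qu}f_{-y}(t+u)\,\dd u
  =\intzi\frac{e^{-st}\sigma_y(s)}{q+s}\,\dd s .
\end{equation}

\section{Proof of the main results}\label{s:proof}
\subsection{Inverting the Laplace transform}
For $s>0$ and $c>0$, let
\begin{equation}\label{e:w}
  w_s(c)=c^{\alpha-1}E_{\alpha,\alpha}(-sc^\alpha)
  =\sum_{n=1}^\infty\frac{(-s)^{n-1}c^{\alpha n-1}}{\Gamma(\alpha n)}.
\end{equation}
The following properties of $w_s$ are well known (cf.\ \cite{Erdelyi},
Section 18.1).

\begin{lemma}\label{l:ML}
  There is a constant $K=K(\alpha)$ such that for all $s,c,\lambda>0$,
  \[
    |w_s(c)|\le Ks^{\ra-1},\qquad
    \intzi e^{-\lambda c}w_s(c)\,\dd c=\frac1{\lambda^\alpha+s}.
  \]
\end{lemma}

\begin{proof}
  If $\Re z\ge0$, then $|\arg z^\alpha|\le\pi\alpha/2<\pi$.  So
  $G(z)=1/(z^\alpha+s)$ is continuous on this half-plane, analytic
  inside it, and $O(|z|^{-\alpha})$ at infinity.  As $\alpha>1$,
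  \[
    \tilde w(c)=\frac1{2\pi}\intii e^{\ii\xi c}G(\ii\xi)\,\dd\xi
  \]
  is a continuous function.  Substituting $\xi=s^\ra\eta$ shows that
  $|\tilde w|\le Ks^{\ra-1}$, with
  $K=(2\pi)^{-1}\intii|1+(\ii\eta)^\alpha|^{-1}\,\dd\eta<\infty$.  By
  Fubini's theorem and Cauchy's formula on large half-discs,
  \[
    \intzi e^{-\lambda c}\tilde w(c)\,\dd c
    =\frac1{2\pi}\intii\frac{G(\ii\xi)}{\lambda-\ii\xi}\,\dd\xi
    =G(\lambda),\qquad\lambda>0 .
  \]
  For $\lambda^\alpha>s$, the series \eqref{e:w} can be transformed
  term by term, with the same result:
  $\sum_{n\ge1}(-s)^{n-1}\lambda^{-\alpha n}=G(\lambda)$.  Uniqueness
  of Laplace transforms gives $w_s=\tilde w$ on $(0,\infty)$.
\end{proof}

In view of \eqref{e:key} and \eqref{e:residual}, the candidate for
$h_c(c-y,t)$ is
\begin{equation}\label{e:H}
  H(c,y,t)=\intzi e^{-st}\sigma_y(s)\,w_s(c)\,\dd s,
  \qquad c>0,\ y\ge0,\ t>0 .
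\end{equation}

\begin{lemma}\label{l:series}
  The function $H$ is well defined and continuous, and it is the sum
  of the absolutely convergent series
  \begin{equation}\label{e:H-series}
    H(c,y,t)=\frac1\pi\sum_{k,n=1}^\infty(-1)^{k+n}
    \frac{\Gamma(k/\alpha+n)}{\Gamma(\alpha n)\,k!}
    \sin(\pi k/\alpha)\,y^kc^{\alpha n-1}t^{-k/\alpha-n}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $c,y\le R$ and $t\ge2\delta>0$.  Since $\alpha>1$, Stirling's
  formula gives a constant $D=D(\alpha,R,\delta)$ with
  $R^{\alpha n-1}/\Gamma(\alpha n)\le D\delta^{n-1}/(n-1)!$ for all
  $n\ge1$.  Insert the series \eqref{e:sigma} and \eqref{e:w} into
  \eqref{e:H}.  The $(k,n)$ term of the integrand is at most
  \[
    De^{-2\delta s}\,\frac{(Rs^\ra)^k}{k!}\,
    \frac{(\delta s)^{n-1}}{(n-1)!}
  \]
  in absolute value.  These bounds sum to at most $D\exp(Rs^\ra-\delta
  s)$, which is integrable.  So $H$ is continuous, and termwise
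  integration yields an absolutely convergent series.  That series is
  \eqref{e:H-series}, because $\intzi e^{-st}s^{k/\alpha+n-1}\,\dd
  s=\Gamma(k/\alpha+n)\,t^{-k/\alpha-n}$.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{t:main}]
  Fix $t>0$ and a continuous $\psi\ge0$ on $[0,\infty)$ that vanishes
  outside some $[0,R]$.  Put $B(c)=\intzi\psi(y)H(c,y,t)\,\dd y$.  For
  $y\le R$ and all $c>0$, Lemma \ref{l:ML} bounds the integrand in
  \eqref{e:H} by $Ks^{\ra-1}\exp(Rs^\ra-st)$, which is integrable in
  $s$.  So $B$ is bounded and continuous, and Fubini's theorem
  applies.  For every $\lambda>0$,
  \[
    \intzi e^{-\lambda c}B(c)\,\dd c
    =\intzi\psi(y)\intzi\frac{e^{-st}\sigma_y(s)}{\lambda^\alpha+s}
    \,\dd s\,\dd y
    =\intzi e^{-\lambda c}Q_t\psi(c)\,\dd c ,
  \]
  first by Lemma \ref{l:ML}, and then by \eqref{e:residual} and
  \eqref{e:key} with $q=\lambda^\alpha$.  The function $Q_t\psi$ is
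  bounded, and it is right-continuous by dominated convergence.
  Uniqueness of Laplace transforms therefore gives, for \emph{every}
  $c>0$,
  \[
    \mean[\psi(c-X_t);\ \rsup X_t\le c]=\intzi\psi(y)H(c,y,t)\,\dd y .
  \]
  As $\psi$ is arbitrary, $h_c(\cdot,t)$ exists and has the continuous
  version
  \begin{equation}\label{e:hH}
    h_c(x,t)=H(c,c-x,t),\qquad x<c .
  \end{equation}
  Lemma \ref{l:series} with $c=1$ now gives \eqref{e:series} and its
  absolute convergence.

  By \eqref{e:comp} and \eqref{e:LK}, the law of the triple restricted
  to the event $J_1$ has the density \eqref{e:triple}.  It remains to
  check the known fact that $\prob(J_1)=1$, and this also follows from
  \eqref{e:key}.  Let $\rsup\Pi(y)=\Pi((y,\infty))$.  By scaling and by
  \eqref{e:comp} with $F=1$,
  \[
    \prob(J_1)=\prob(J_c)=\intzi Q_t\rsup\Pi(c)\,\dd t,\qquad c>0 .
  \]
  Integrate against $e^{-c}\,\dd c$ and use \eqref{e:key} with
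  $\lambda=q=1$.  Since $\tau_{-y}<\infty$ a.s.\ and
  $\mean(e^{-\tau_{-y}})=e^{-y}$,
  \begin{align*}
    \prob(J_1)
    &=\intzi\rsup\Pi(y)\,
      \mean\Bigl[\int_0^{\tau_{-y}}e^{-(\tau_{-y}-t)}\,\dd t\Bigr]\dd y
    \\
    &=\intzi\rsup\Pi(y)(1-e^{-y})\,\dd y
      =\intzi(e^{-z}-1+z)\,\Pi(\dd z)=1,
  \end{align*}
  the last equality being \eqref{e:LK} at $\lambda=1$.
\end{proof}

\subsection{Proof of the corollary}
\begin{proof}[Proof of Corollary \ref{c:forms}]
  Formula \eqref{e:integral} is \eqref{e:hH} with \eqref{e:H} written
  out.  For \eqref{e:derivatives}, expand only $w_s$ in \eqref{e:H},
  as the majorant in Lemma \ref{l:series} permits.  Then use
  $\intzi(-s)^{n-1}e^{-st}\sigma_y(s)\,\dd s=f_{-y}^{(n-1)}(t)$, which
  follows by differentiating \eqref{e:Pollard} under the integral
  sign.
\end{proof}

\end{document}
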